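# Hacking's theorem on the homology of tropical varieties, by linear algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hacking proved that the link of a tropical variety has only top rational homology if the strata of a toric compactification are smooth, and connected in positive dimension. His proof and its later variants rest on mixed Hodge theory and the topology of affine varieties. We replace both by one identity between finite sums and the index inequality for divisors on a surface. The proof does not use smoothness and works in every characteristic.

## 1. Introduction

Let $T$ be an algebraic torus over an algebraically closed field, with cocharacter lattice $N$. Let $X\subset T$ be a closed subvariety of dimension $n$. Let $\mathcal A\subset N_{\mathbb R}$ be its tropical variety for the trivial valuation. The link $L$ of $0\in\mathcal A$ is the intersection of $\mathcal A$ with a sphere about the origin.

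Fix a rational fan $\Sigma$ with support $\mathcal A$. It need not be simplicial or quasi-projective. Let $Y$ be its toric variety and $\overline X$ the closure of $X$ in $Y$. For a cone $\sigma$, write $O_\sigma$ for the corresponding torus orbit. For $\sigma\in\Sigma$, put $X_\sigma=\overline X\cap O_\sigma$.

**Theorem (Hacking [Hac, Theorem 2.5]).** *Over $\mathbb C$, suppose that every $X_\sigma$ is smooth, and is connected if it has positive dimension. Then $\widetilde H_i(L;\mathbb Q)=0$ for $i<n-1$.*

### Previous proofs

Hacking first shows that $T\times\overline X\to Y$ is smooth, and obtains a compactification of $X$ with simple normal crossing boundary. Using Deligne's theorem that the weight spectral sequence degenerates [Del], he identifies the homology of the dual complex of the boundary with the top weight cohomology of $X$. The vanishing comes from the Andreotti–Frankel theorem on the homotopy type of affine varieties. Finally, he compares the dual complex with $L$.

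Helm and Katz [HK] developed an analogue over discretely valued fields. Payne [Pay] extended the dual complex statement to singular varieties. Hiatt, Simpson, Wang and Wu [HSWW, §5] recently gave a short derivation of the dual complex statement from a Čech resolution and purity of Hodge structures. They also proved a half-space version of the theorem, and showed that the connectedness hypothesis cannot be dropped. Every earlier proof of the theorem that I know uses both the theory of weights and a vanishing theorem for affine varieties.

### What is new

We prove the following. It contains Hacking's theorem, because a smooth connected variety is irreducible.

**Theorem 1.** *Over any algebraically closed field, suppose that every $X_\sigma$ is irreducible or finite. Then $\widetilde H_i(L;\mathbb Q)=0$ for $i<n-1$.*

We triangulate $L$ and weight each simplex by the degree of the corresponding stratum. The squared norm of a harmonic cochain is then a sum of self-intersection numbers of divisors of degree zero. These numbers are nonpositive by the index inequality, so the cochain is zero.

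The argument uses no Hodge structures, spectral sequences, Morse theory, flatness criteria or normal crossing compactifications. The cohomology of $X$ never appears. For that reason we do not recover Hacking's separate description of the top homology of $L$ in terms of weights.

The proof is in §§2–4. Section 5 gives two by-products: $L$ is Cohen–Macaulay over $\mathbb Q$, and the half-space theorem of [HSWW] holds under weaker hypotheses.

### Sources of the ideas

The computation in §3 adapts Garland's method [Gar]. Garland's weights are positive. Ours include self-intersection numbers, which may be negative. The observation that makes the proof work is that these signs do no harm, because alternating cochains vanish on tuples with a repeated entry.

The connection between quadratic forms with one positive eigenvalue and spectral gaps of links appears in [ALOV] and [LLO]. The hypotheses of Lemma 2 are close to the Lorentzian conditions of Brändén–Leake [BL] and Ross [Ros]. The index inequality has been used to constrain two-dimensional dual complexes by Cartwright [Car] and by Bernasconi, Witaszek and Xu [BWX, §B.4]. For $0$-cochains, our computation is the classical proof by the index theorem that an ample divisor is connected.

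## 2. Standard facts

We use basic toric geometry [CLS], intersection numbers of Cartier divisors [Ful, Chapter 2], and three textbook facts.

**(F1)** $\dim\mathcal A=n$. This is the Bieri–Groves theorem [MS, §3.3].

**(F2)** The closure of $X$ in a smooth toric variety with torus $T$ meets the orbit $O_\tau$ if and only if $\mathcal A$ meets the relative interior of $\tau$. See [Tev, Lemma 2.2] or [MS, Theorem 6.3.4].

**(F3) The Hodge index inequality.** Let $V$ be an irreducible projective variety of dimension $d\ge2$. Let $H$ and $E$ be Cartier divisors with rational coefficients, with $H$ ample. If $E\cdot H^{d-1}=0$, then $E^2\cdot H^{d-2}\le0$.

Hacking's proof also uses (F1) and (F2). Despite its name, (F3) needs no Hodge theory. The appendix recalls its short proof from Riemann–Roch on a surface.

## 3. The linear algebra

Let $K$ be a simplicial complex whose faces, including $\emptyset$, are subsets of $[m]=\{1,\dots,m\}$. Not every element of $[m]$ need be a vertex. In $\mathbb Q[x_1,\dots,x_m]$, put
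$$h=x_1+\dots+x_m,\qquad x_I=\prod_{i\in I}x_i .$$

**Lemma 2.** *Suppose that there is a linear functional $\deg$ on the forms of degree $n$ such that, for every $I\subset[m]$ with $d=n-|I|\ge0$:*

* **(a)** *if $I\notin K$, then $\deg$ vanishes on all multiples of $x_I$;*
* **(b)** *if $I\in K$, then $\deg(x_Ih^{d})>0$;*
* **(c)** *if $I\in K$, $d\ge2$, and $e$ is a linear form with $\deg(x_I\,e\,h^{d-1})=0$, then $\deg(x_I\,e^2h^{d-2})\le0$.*

*Then $\widetilde H_i(K;\mathbb Q)=0$ for $i<n-1$.*

*Proof.* We may assume $n\ge1$. Since $\deg h^n>0$, condition (a) shows that $K$ has a vertex, so $\widetilde H_{-1}=0$. It remains to show that $\widetilde H^{k-1}(K;\mathbb Q)=0$ for $1\le k\le n-1$.

For a tuple $\alpha=(i_1,\dots,i_p)\in[m]^p$ with $p\le n$, repetitions allowed, put
$$x_\alpha=x_{i_1}\cdots x_{i_p},\qquad w(\alpha)=\deg(x_\alpha h^{n-p}).$$
Write $j\alpha$ for $(j,i_1,\dots,i_p)$, and $\alpha_s$ for $\alpha$ with its $s$-th entry deleted. Say that $\alpha$ *lies in* $K$ if its set of entries is a face. The function $w$ is symmetric and vanishes on tuples that do not lie in $K$. Since $h=\sum_jx_j$,
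$$w(\alpha)=\sum_j w(j\alpha)\qquad(p<n).\tag{1}$$

A reduced $(p-1)$-cochain is an alternating function $[m]^p\to\mathbb Q$ that vanishes on tuples not lying in $K$. The coboundary is given by
$$\delta b(\alpha)=\sum_s(-1)^{s-1}b(\alpha_s)\qquad\text{for $\alpha$ lying in $K$.}$$
This formula also holds if $\alpha$ has a repeated entry, since both sides are then zero.

On $(k-1)$-cochains, define
$$\langle c,c'\rangle=\sum_{\alpha\in[m]^k}w(\alpha)\,c(\alpha)\,c'(\alpha).$$
Only tuples that lie in $K$ and have distinct entries contribute, so this form is positive definite by (b). Hence every cohomology class contains a cocycle $c$ orthogonal to all coboundaries. We show that $c=0$.

For $\beta\in[m]^{k-1}$, put
$$e_\beta=\sum_i c(i\beta)\,x_i,\qquad b(\beta)=\deg(x_\beta\,e_\beta\,h^{n-k})=\sum_i w(i\beta)\,c(i\beta).$$
Then $b$ is a $(k-2)$-cochain. Since $(-1)^{s-1}c(\alpha)=c(i_s\alpha_s)$, we have
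$$0=\langle c,\delta b\rangle=\sum_{s=1}^k\sum_\alpha w(\alpha)\,c(i_s\alpha_s)\,b(\alpha_s)=k\sum_\beta b(\beta)^2 .$$
So $b=0$. Moreover, $e_\beta=0$ unless $\beta$ lies in $K$ and has distinct entries. Therefore (c) gives
$$\deg(x_\beta\,e_\beta^2\,h^{n-k-1})\le0\qquad\text{for every }\beta.\tag{2}$$

If $w(j\alpha)\ne0$, then $j\alpha$ lies in $K$, and $\delta c(j\alpha)=0$ says that $c(\alpha)=\sum_s(-1)^{s-1}c(j\alpha_s)$. Multiplying by $c(\alpha)$ gives $c(\alpha)^2=\sum_s c(i_s\alpha_s)\,c(j\alpha_s)$. By (1) and (2),
$$
\begin{aligned}
\langle c,c\rangle&=\sum_{j,\alpha}w(j\alpha)\,c(\alpha)^2\\
&=k\sum_\beta\sum_{i,j}w(ji\beta)\,c(i\beta)\,c(j\beta)\\
&=k\sum_\beta\deg(x_\beta\,e_\beta^2\,h^{n-k-1})\ \le\ 0 .
\end{aligned}\tag{3}
$$
Hence $c=0$. ∎

## 4. Proof of Theorem 1

### Step 1. Triangulate the link

Choose a smooth projective fan $\Delta$ such that every cone of $\Sigma$ is a union of cones of $\Delta$. To construct one, cut $N_{\mathbb R}$ by the coordinate hyperplanes and by the hyperplanes of finitely many rational inequalities defining the cones of $\Sigma$. The result is the normal fan of a zonotope, and it has a smooth projective refinement [CLS, Theorem 11.1.9].

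Let $P$ be the toric variety of $\Delta$, with invariant prime divisors $D_1,\dots,D_m$ indexed by the rays. Let $Z$ be the closure of $X$ in $P$.

The cones of $\Delta$ whose relative interiors meet $\mathcal A$ form a subfan $\Delta'$ that subdivides $\Sigma$. Their sets of rays form a simplicial complex $K$ that triangulates $L$. By (F2), $Z$ meets $O_\tau$ exactly when $\tau\in\Delta'$. Hence
$$Z_I:=Z\cap\bigcap_{i\in I}D_i$$
is nonempty exactly when $I\in K$.

It also follows that $Z$ lies in the toric variety of $\Delta'$, which maps to $Y$. The image of $Z$ is complete and contains $X$ as a dense subset. So this image is $\overline X$, and $\overline X$ is complete.

### Step 2. Describe the strata

**Claim.** *For $I\in K$, the irreducible components of $Z_I$ have dimension $n-|I|$ and are $T$-translates of one another.*

The dimension statement is due to Tevelev (see [Hac, Theorem 2.4]). We prove it directly.

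First we show, by descending induction on $\dim\sigma$, that
$$\dim X_\sigma\le n-\dim\sigma\qquad(\sigma\in\Sigma).\tag{4}$$
If $X_\sigma$ is finite, this follows from (F1). Otherwise, take a component of $X_\sigma$ of dimension $d>0$, and let $W$ be its closure in $\overline X$. Some character of the torus $O_\sigma$ is nonconstant on this component. Since $W$ is complete, this character has a pole along a divisor of the normalization of $W$. The image of that divisor has dimension $d-1$ and lies in
$$W\setminus O_\sigma\ \subset\ \bigcup_{\rho\supsetneq\sigma}X_\rho .$$
By induction, $d-1\le n-\dim\sigma-1$. This proves (4).

Next let $\tau\in\Delta'$, and let $\sigma$ be the smallest cone of $\Sigma$ containing it. The map of tori $O_\tau\to O_\sigma$ is induced by the surjection of lattices
$$N/(N\cap\operatorname{span}\tau)\to N/(N\cap\operatorname{span}\sigma).$$
It is therefore a projection $O_\sigma\times S\to O_\sigma$, where $S$ is a torus of dimension $\dim\sigma-\dim\tau$. Since $Z$ maps to $\overline X$, we obtain from (4) that
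$$Z\cap O_\tau\subset X_\sigma\times S,\qquad\dim(X_\sigma\times S)\le n-\dim\tau.\tag{5}$$

Now take $\tau$ to be the cone with rays $I$. Each component of $Z_I$ has dimension at least $n-|I|$, because $Z_I$ is locally cut out in $Z$ by $|I|$ equations. By (5), applied to the cones strictly containing $\tau$, the set $Z_I\setminus O_\tau$ has smaller dimension. So each component of $Z_I$ meets $O_\tau$. By (5) for $\tau$, it has dimension exactly $n-|I|$ and is the closure of a component of $X_\sigma\times S$.

If $X_\sigma$ is irreducible, then $X_\sigma\times S$ has only one component. If $X_\sigma$ is finite, the components $\{p\}\times S$ are $T$-translates of one another. This proves the claim.

### Step 3. Apply the lemma

The fan $\Delta$ is the normal fan of a lattice polytope $Q$. After dilating and translating, we may assume that $0$ lies in the interior of $Q$. The corresponding ample divisor $H=\sum a_iD_i$ then has all $a_i>0$. Substitute $x_i=a_iD_i$, so that $h=H$, and define $\deg f$ to be the intersection number $(f\cdot Z)$.

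If $I\notin K$, then $Z_I=\emptyset$. This gives (a).

Let $I\in K$, and let $V_I$ be a component of $Z_I$. Intersect $Z$ with the divisors $D_i$, $i\in I$, one at a time. By the claim, each intersection is proper. So $\prod_{i\in I}D_i\cdot[Z]$ is a positive combination of the components of $Z_I$.

These components are $T$-translates of $V_I$, so they have the same intersection numbers as $V_I$ with $T$-invariant divisors. Thus there is a number $\mu_I>0$ such that
$$\deg(x_If)=\mu_I\,(f\cdot V_I)\qquad\text{for every form $f$ of degree }n-|I|.\tag{6}$$
Now (b) holds because $H$ is ample, and (c) is (F3) on $V_I$. Since $K$ triangulates $L$, Lemma 2 proves Theorem 1. ∎

## 5. Two by-products

Nothing in this section is needed for Hacking's theorem.

**Theorem 3.** *Assume the hypothesis of Theorem 1.*

1. *The triangulation $K$ of $L$ is Cohen–Macaulay over $\mathbb Q$. That is, $\widetilde H_i(\operatorname{lk}_KF;\mathbb Q)=0$ for all $F\in K$ and $i<n-|F|-1$.*
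2. *For every linear function $\ell\colon N_{\mathbb R}\to\mathbb R$, we have $\widetilde H_i(L\cap\{\ell\ge0\};\mathbb Q)=0$ for $i<n-1$.*

Part 2 was proved in [HSWW, Theorem 1.2] using mixed Hodge modules and the decomposition theorem. There the field is $\mathbb C$, all strata (even the zero-dimensional ones) are smooth and connected, and $\ell$ vanishes on no ray.

*Proof.* Let $v_i$ be the primitive generator of the $i$-th ray of $\Delta$. For a rational linear function $u$, put $a_i(u)=a_i+u(v_i)$. The divisor $\sum a_i(u)D_i$ is $\mathbb Q$-linearly equivalent to $H$, so it is ample.

(1) Choose $u$ in the relative interior of the face of $Q$ dual to $F$. Then $a_i(u)=0$ for $i\in F$, and $a_i(u)>0$ otherwise. Use the variables $x_i=a_i(u)D_i$ for $i\notin F$, and the functional $f\mapsto(f\cdot\prod_{i\in F}D_i\cdot Z)$. Step 3, applied to the sets $I\cup F$, verifies the hypotheses of Lemma 2 for $\operatorname{lk}_KF$, with $n-|F|$ in place of $n$.

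(2) Let $U=\{i:\ell(v_i)\ge0\}$, and let $K_U$ be the subcomplex of $K$ induced on $U$. Write a point of $L\cap\{\ell\ge0\}$ as $\sum\lambda_iv_i$, with $\lambda\ge0$ supported on a face of $K$. Then $\lambda_i>0$ for some $i\in U$. Shrinking the coordinates outside $U$ to zero, and rescaling, gives a deformation retraction of $L\cap\{\ell\ge0\}$ onto $K_U$.

Take $u$ close to $t\ell$ with $t\gg0$. Then $a_i(u)>0$ for $i\in U$, and $a_i(u)<0$ otherwise. Put $x_i=|a_i(u)|D_i$. By Step 3, conditions (a)–(c) hold for $K$ with the ample class
$$h=\sum_{i\in U}x_i-\sum_{i\notin U}x_i .$$
Let $\alpha$ be a tuple of fewer than $n$ distinct elements of $U$. For $j\notin U$, the tuple $j\alpha$ has distinct entries, so $w(j\alpha)\ge0$. Thus in place of (1) we have
$$w(\alpha)\le\sum_{j\in U}w(j\alpha).$$
For the empty tuple, this shows that $K_U$ has a vertex when $n\ge1$. Now run the proof of Lemma 2 for $K_U$, with all indices in $U$. The only change is that the first equality in (3) becomes $\le$, which still forces $c=0$. ∎

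## Appendix. Proof of (F3)

This is the standard argument; compare [Har, Theorem V.1.9].

We may assume that $H$ is very ample. By Bertini's theorem, $d-2$ general hyperplanes cut $V$ in an irreducible surface. Pull $H$ and $E$ back to a smooth projective resolution $R$ of this surface. On $R$ we have $H^2>0$ and $E\cdot H=0$, and we must show that $E^2\le0$.

Suppose that $E^2>0$, and fix an ample divisor $A$ on $R$. The intersection form is positive definite on the plane spanned by $H$ and $E$. So this plane contains an integral divisor $G$ with $G^2>0$ and $G\cdot A=0$.

For $t\gg0$, the divisor $A'=G+tA$ is ample, and $G\cdot A'=G^2>0$. For $q\gg0$ we therefore have $(K_R-qG)\cdot A'<0$, so $h^2(qG)=h^0(K_R-qG)=0$. Riemann–Roch now gives
$$h^0(qG)\ge\tfrac12q^2G^2+O(q)>0 .$$
Thus $qG$ is linearly equivalent to an effective divisor, which is nonzero because $G^2>0$. This contradicts $G\cdot A=0$. ∎

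## References

[ALOV] N. Anari, K. Liu, S. Oveis Gharan, C. Vinzant, *Log-concave polynomials II: High-dimensional walks and an FPRAS for counting bases of a matroid*, Ann. of Math. 199 (2024), 259–299.

[BL] P. Brändén, J. Leake, *Lorentzian polynomials on cones*, arXiv:2304.13203.

[BWX] F. Bernasconi, J. Witaszek, Z. Xu, *Abundance for threefolds in positive characteristic*, arXiv:2610.10439.

[Car] D. Cartwright, *Excluded homeomorphism types for dual complexes of surfaces*, arXiv:1506.04712.

[CLS] D. Cox, J. Little, H. Schenck, *Toric Varieties*, Grad. Stud. Math. 124, AMS, 2011.

[Del] P. Deligne, *Théorie de Hodge II*, Publ. Math. IHÉS 40 (1971), 5–57.

[Ful] W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.

[Gar] H. Garland, *p-adic curvature and the cohomology of discrete subgroups of p-adic groups*, Ann. of Math. 97 (1973), 375–423.

[Hac] P. Hacking, *The homology of tropical varieties*, Collect. Math. 59 (2008), 263–273; arXiv:0711.1847.

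[Har] R. Hartshorne, *Algebraic Geometry*, Grad. Texts in Math. 52, Springer, 1977.

[HK] D. Helm, E. Katz, *Monodromy filtrations and the topology of tropical varieties*, Canad. J. Math. 64 (2012), 845–868; arXiv:0804.3651.

[HSWW] S. Hiatt, C. Simpson, B. Wang, C. Wu, *Topology and Euler characteristics of tropical varieties*, arXiv:2606.10817.

[LLO] J. Leake, K. Lindberg, S. Oveis Gharan, *Optimal trickle-down theorems for path complexes via $\mathcal C$-Lorentzian polynomials with applications to sampling and log-concave sequences*, arXiv:2503.01005.

[MS] D. Maclagan, B. Sturmfels, *Introduction to Tropical Geometry*, Grad. Stud. Math. 161, AMS, 2015.

[Pay] S. Payne, *Boundary complexes and weight filtrations*, Michigan Math. J. 62 (2013), 293–322; arXiv:1109.4286.

[Ros] D. Ross, *Lorentzian fans*, arXiv:2304.13176.

[Tev] J. Tevelev, *Compactifications of subvarieties of tori*, Amer. J. Math. 129 (2007), 1087–1104.
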